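\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\spn}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title{Free pole assignment for minimal order distributed observers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a linear time-invariant plant of dimension $n$, monitored by $N$ local observers that exchange state estimates along a directed graph. Let $p_i$ be the rank of the output matrix at node $i$. For an observable plant and a strongly connected graph, it is known that any convergence rate can be achieved with total order $Nn-\sum_i p_i$, and any spectrum with total order $Nn+N-1$. We show that if $p_i\le n-2$ for all $i$, then every spectrum can be achieved with order $Nn-\sum_i p_i$, in continuous as well as in discrete time. If $q\ge1$ of the nodes have $p_i=n-1$ instead, then $\lfloor (q-1)/2\rfloor$ additional states suffice, and directed cycles show that this number cannot be lowered. The additional states are not needed if the graph is undirected or the prescribed spectrum is real.
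\end{abstract}

\section{Introduction}

In distributed state estimation, the output of a plant is divided among the nodes of a network. Every node has to reconstruct the whole state, although its own measurement is in general insufficient for this. The missing information must come from the estimates of its neighbours. We consider the plant
\begin{equation}\label{plant}
\dot x=Ax,\qquad y_i=C_ix,\quad i=1,\dots,N,
\end{equation}
with $x\in\R^n$, where $y_i$ is measured at node $i$. We write $C=\mathrm{col}(C_1,\dots,C_N)$ and $p_i=\operatorname{rank}C_i$.

For a single node, Luenberger's theorem \cite{Luen} provides an observer that has the minimal order $n-p_1$ and, at the same time, arbitrarily prescribed poles. For networks these two properties have been obtained separately. Assume that $(C,A)$ is observable and that the graph is strongly connected. Building on work of Park and Martins \cite{PM}, Wang and Morse \cite{WM} showed that the spectrum can be assigned freely with total order $Nn+N-1$, provided that all $C_i\neq0$. Han, Trentelman, Wang and Shen \cite{HTWS} lowered the order to $Nn-\sum_i p_i$. Their continuous-time design uses a large coupling gain, and it prescribes a convergence rate but not the spectrum. Designs of order $Nn$ with triangular error dynamics were given in \cite{MS,Nozal}. For recent work in discrete time, where large coupling gains cannot be used in this way, see \cite{Fattore,Zhao}.

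In the present paper we obtain both properties together. If every node has at least two unmeasured directions, then the spectrum is freely assignable at order $Nn-\sum_i p_i$. The statement is false without this condition, because a node with a single state cannot carry a complex pair of poles. We determine exactly how many states have to be added in the worst case. As in \cite{WM}, we allow a separate gain matrix on each edge. Remark \ref{edge} shows why this is needed.

The proof rests on the Nilpotent-Jacobian idea of Drew, Johnson, Olesky and van den Driessche \cite{Drew}: a scale invariant family of matrices realizes every characteristic polynomial if it does so to first order at one nilpotent matrix. We construct such a matrix by induction along an ear decomposition of the graph. Other inductive constructions of this type, for sign and nonzero patterns, can be found in \cite{Kim}. The remaining work is to satisfy the constraints that the plant imposes on the error dynamics.

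\section{Preliminaries and Problem Formulation}

\subsection{Preliminaries}

\noindent\emph{Notation}: $\PP_k$ is the affine space of real monic polynomials of degree $k$. For $f\in\PP_k$ we put $f^{[\beta]}(s)=\beta^kf(s/\beta)$. This depends polynomially on $\beta$, and $f^{[0]}=s^k$. The adjugate of $D$ is denoted by $\adj D$, and the class of $x$ in $\R^n/\cK$ by $x\bmod\cK$.

Graphs are directed and have no loops. The set $\cN_i$ of neighbours of $i$ consists of the nodes $j$ with an edge $j\to i$. A graph is \emph{undirected} if the reverse of each edge is an edge. A strongly connected graph is \emph{minimal} if no edge can be deleted without losing strong connectivity. To attach an \emph{ear} to a graph is to add a path $w_0\to w_1\to\cdots\to w_\ell\to w_{\ell+1}$ with $\ell\ge1$, where $w_1,\dots,w_\ell$ are new nodes and $w_0,w_{\ell+1}$ are old nodes, possibly equal.

We will use three standard facts.

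\begin{lemma}\label{graph}
Let $\mathcal H$ be a minimal strongly connected graph and $r$ one of its nodes.
\begin{itemize}
\item[(i)] $\mathcal H$ can be built from the single node $r$ by attaching ears.
\item[(ii)] The nodes can be numbered so that $r=1$ and every node $i>1$ has exactly one neighbour $\pi(i)<i$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (i) is the usual ear decomposition \cite{BJG}. An ear without new nodes would be an edge that can be deleted. For (ii), number the nodes in the order of a depth-first search from $r$. If $j\to i$ and $j<i$, then $i$ is a descendant of $j$. Unless it belongs to the search tree, this edge can be deleted.
\end{proof}

\begin{lemma}\label{hey}
Let $(\Gamma,\Phi)$ be an observable pair of dimension $k$ and $c\ne0$ a vector in the row space of $\Gamma$. For $d\in\PP_k$ and polynomials $\phi_j$ of degree less than $k$, there are $H$ and $h_j$, depending affinely on $d$ and the $\phi_j$, such that $\dot\xi=(\Phi+H\Gamma)\xi+\sum_jh_jw_j$ has characteristic polynomial $d$ and transfer function $\phi_j/d$ from $w_j$ to $c\xi$.
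\end{lemma}
\begin{proof}
By Heymann's lemma \cite{Hey}, $(c,\Phi+H_0\Gamma)$ is observable for some $H_0$. Now use the observer canonical form of this pair.
\end{proof}

We then say that the system \emph{implements} the relation $d(s)\,c\xi=\sum_j\phi_j(s)w_j$. Suppose that $N$ strictly proper systems with scalar outputs $a_i$ and characteristic polynomials $\psi_i$ implement $\psi_ia_i=\sum_j\tau_{ij}a_j$. By the Schur complement formula, their interconnection has characteristic polynomial
\begin{equation}\label{inter}
\det\big(\diag\{\psi_1,\dots,\psi_N\}-[\tau_{ij}]\big).
\end{equation}

A smooth map into $\PP_K$ is called \emph{regular at} $\theta_0$ if it takes the value $s^K$ at $\theta_0$ and its derivative there is surjective. By the chain rule, if a composition $\Theta\circ\varphi$ is regular at $\theta_0$, then $\Theta$ is regular at $\varphi(\theta_0)$. The implicit function theorem gives the following.

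\begin{lemma}\label{ift}
Let $\Theta(\theta,\beta)\in\PP_K$ be smooth near $(\theta_0,0)$, and let $\Theta(\cdot,0)$ be regular at $\theta_0$. Then for small $\beta$ the map $\Theta(\cdot,\beta)$ is regular at a point $\theta(\beta)$, with $\theta(\beta)\to\theta_0$ as $\beta\to0$. Moreover, for each $\chi\in\PP_K$ the equation $\Theta(\theta,\beta)=\chi^{[\beta]}$ has a solution $\theta$ for all sufficiently small $\beta$.
\end{lemma}

\subsection{Problem formulation and main result}

Let $\mathcal G$ be the network graph. The local observer at node $i$ has a state $z_i\in\R^{k_i}$ and is given by
\begin{equation}\label{obs}
\dot z_i=N_iz_i+L_iy_i+\sum_{j\in\cN_i}M_{ij}(\hat x_j-\hat x_i),\qquad \hat x_i=P_iz_i+Q_iy_i .
\end{equation}
We call \eqref{obs} a \emph{distributed observer} if there are matrices $Z_i$ satisfying the usual design equations (compare \cite{Luen,WM})
\begin{equation}\label{design}
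Z_iA=N_iZ_i+L_iC_i,\qquad P_iZ_i+Q_iC_i=I_n .
\end{equation}
The observer of \cite{HTWS} is of this form. With $\varepsilon_i:=z_i-Z_ix$ we have $e_i:=\hat x_i-x=P_i\varepsilon_i$ and
\begin{equation}\label{err}
\dot\varepsilon_i=N_i\varepsilon_i+\sum_{j\in\cN_i}M_{ij}(P_j\varepsilon_j-P_i\varepsilon_i).
\end{equation}
We write this as $\dot\varepsilon=F\varepsilon$. The \emph{order} of the observer is $K=\sum_ik_i$, and its \emph{characteristic polynomial} is $\det(sI-F)$. If all roots have real part less than $-\alpha\le0$, then all $e_i$ converge to zero with rate at least $\alpha$.

The second equation in \eqref{design} forces $k_i\ge n-p_i$. Hence no observer of this form has order less than
\[
K_0:=Nn-\sum_{i=1}^Np_i .
\]
We say that the local orders $k_1,\dots,k_N$ \emph{allow free assignment} if every $\chi\in\PP_K$ is the characteristic polynomial of a distributed observer with these local orders. Our main result is the following.

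\begin{theorem}\label{main}
Let $(C,A)$ be observable and let $\mathcal G$ be strongly connected.
\begin{itemize}
\item[(a)] Any local orders $k_i\ge\max\{n-p_i,2\}$ allow free assignment. In particular, if $p_i\le n-2$ for all $i$, then the spectrum is freely assignable at the minimal order $K_0$.
\item[(b)] Put $n_i=\max\{n-p_i,1\}$, and suppose that $n_i=1$ at exactly $q\ge1$ nodes. Then there are local orders that allow free assignment and satisfy
\[
K\le\sum_{i=1}^Nn_i+\Big\lfloor\frac{q-1}{2}\Big\rfloor .
\]
If $\mathcal G$ is undirected, then the orders $k_i=n_i$ allow free assignment.
\item[(c)] The bound in (b) is sharp for every $q$. Let $\mathcal G$ be a directed cycle and $p_i=n-1$ for all $i$, so that $q=N=K_0$. If $K_0\le K<K_0+\lfloor (q-1)/2\rfloor$, then some Hurwitz polynomial in $\PP_K$ is not the characteristic polynomial of any distributed observer.
\item[(d)] Whatever the $p_i$ are, every $\chi\in\PP_{K_0}$ with only real roots is the characteristic polynomial of a distributed observer of order $K_0$.
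\end{itemize}
\end{theorem}

Note that $\sum_in_i=K_0$ unless some node measures the entire state. Part (d) already gives any convergence rate at order $K_0$. The main difficulty lies in (a) and (b).

\section{Design of the distributed observer}

Fix a minimal strongly connected spanning subgraph $\mathcal H$ of $\mathcal G$ and local orders $k_i\ge n_i=\max\{n-p_i,1\}$. Until the end of the proof of Theorem \ref{ears} only the edges of $\mathcal H$ are used, and $\cN_i$ refers to $\mathcal H$.

We first restate the design as a feedback problem. An \emph{error network} consists of a matrix $A$ and, for each node, a nonzero subspace $\cK_i\subseteq\R^n$ and an observable pair $(\Gamma_i,\Phi_i)$ of dimension $k_i-\dim\cK_i\ge0$. Its dynamics is
\begin{equation}\label{net}
\dot e_i=\Pi_iAe_i+u_i,\qquad \dot\zeta_i=\Phi_i\zeta_i+u_i',\qquad e_i,u_i\in\cK_i,
\end{equation}
where $\Pi_i$ is a projection onto $\cK_i$. A \emph{feedback} makes each $(u_i,u_i')$ an arbitrary linear function of the \emph{residuals} of node $i$, which are
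\begin{equation}\label{res}
Ae_i\bmod\cK_i,\qquad \Gamma_i\zeta_i,\qquad e_j-e_i\quad(j\in\cN_i).
\end{equation}
One node may be \emph{anchored}. This means that it has an additional fictitious neighbour $0$, with $\cK_0=\{0\}$ and $e_0=0$. A change of $\Pi_i$ amounts to feedback from the first residual, so the set of closed loop matrices does not depend on the projections. We call the network \emph{regular} if the map from feedbacks to closed loop characteristic polynomials is regular at some point.

The \emph{initial network} is defined as follows. Take $\cK_i=\ker C_i$ if $p_i<n$, and let $\cK_i$ be any line if $p_i=n$. Take $\Gamma_i=I$ and $\Phi_i=0$. If there are nodes with $p_i=n$, anchor one of them.

\begin{lemma}\label{real}
Every closed loop matrix of the initial network represents the error dynamics \eqref{err} of a distributed observer with local orders $k_i$.
\end{lemma}
\begin{proof}
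Let the columns of $B_i$ be a basis of $\cK_i$ and put $P_i=[B_i\ \ 0]\in\R^{n\times k_i}$. Let $Z_i$ be any matrix with $Z_iB_i=\mathrm{col}(I,0)$. Since $I-P_iZ_i$ vanishes on $\cK_i\supseteq\ker C_i$, it equals $Q_iC_i$ for some $Q_i$. With $\hat x_i=P_iz_i+Q_iy_i$, consider
\[
\dot z_i=Z_iA\hat x_i+R_i(z_i-Z_i\hat x_i)+J_i(C_i\hat x_i-y_i)+\sum_{j\in\cN_i}M_{ij}(\hat x_j-\hat x_i).
\]
This has the form \eqref{obs}, and substituting $z_i=Z_ix$ verifies \eqref{design}. Identify $\varepsilon_i$ with $(e_i,\zeta_i)$, where $\zeta_i$ consists of its last $k_i-\dim\cK_i$ entries. Then
\[
\dot\varepsilon_i=Z_iAe_i+R_i\,\mathrm{col}(0,\zeta_i)+J_iC_ie_i+\sum_{j\in\cN_i}M_{ij}(e_j-e_i).
\]
Any matrix vanishing on $\cK_i$ may be added to $Z_i$, and this gives arbitrary feedback from $Ae_i\bmod\cK_i$. The matrices $R_i$ and $M_{ij}$ give arbitrary feedback from the other residuals. At an anchored node $C_i$ is injective, so $J_i$ gives arbitrary feedback from $e_i$.
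\end{proof}

Next we replace $A$ by a nilpotent matrix $A_0$. If the initial network is anchored, put $A_0=0$. Otherwise let $\mathcal U_0=\R^n$ and $\mathcal U_l=\bigcap_{j<l}\ker CA^j$, and choose complements $\mathcal U_l=\cX_l\oplus\mathcal U_{l+1}$. By observability, $\R^n=\bigoplus_l\cX_l$. If $l\ge1$ and $0\ne x\in\cX_l$, then $Ax\in\mathcal U_{l-1}\setminus\mathcal U_l$, and we define $A_0x$ to be the component of $Ax$ in $\cX_{l-1}$. We also put $A_0\cX_0=0$. Thus $A_0$ maps $\cX_l$ injectively into $\cX_{l-1}$ for $l\ge1$, and $\ker A_0=\cX_0$. In particular, $(C,A_0)$ is observable. Since $\cK_i\supseteq\ker C=\mathcal U_1$, we have
\begin{equation}\label{split}
\cK_i=(\cK_i\cap\cX_0)\oplus\ker C .
\end{equation}

\begin{lemma}\label{grade}
If the initial network with $A$ replaced by $A_0$ is regular, then the orders $k_i$ allow free assignment for the plant \eqref{plant}.
\end{lemma}
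\begin{proof}
In the anchored case let $T_\beta=I$. Otherwise let $T_\beta$ be multiplication by $\beta^l$ on $\cX_l$. For $\beta\ne0$ we have $T_\beta\cK_i=\cK_i$, by \eqref{split}. The matrix $A_\beta=\beta T_\beta AT_\beta^{-1}$ is a polynomial in $\beta$ whose value at $0$ is $A_0$. Indeed, in the unanchored case the block of $A$ from $\cX_l$ to $\cX_j$ vanishes for $j<l-1$, and otherwise it is multiplied by $\beta^{1+j-l}$.

Let $\chi\in\PP_K$. By Lemma \ref{ift}, for some $\beta>0$ the network with matrix $A_\beta$ has a closed loop matrix $F_\beta$ with characteristic polynomial $\chi^{[\beta]}$. The substitution $e_i=T_\beta e_i'$ preserves the form of \eqref{net} and \eqref{res}, and replaces $A_\beta$ by $\beta A$. As $\Phi_i=0$, it follows that $F_\beta$ is similar to $\beta F$, where $F$ is a closed loop matrix of the initial network. Hence $\det(sI-F)=\chi$, and Lemma \ref{real} applies.
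\end{proof}

The next lemma allows us to shrink $\cK_i$. The discarded directions become part of $\zeta_i$, where other nodes no longer see them.

\begin{lemma}\label{hide}
In an error network, let $j\in\cN_i\cup\{i\}$, let $\mathcal S$ be a subspace containing $\cK_j$, and let $\cV$ be the largest $A$-invariant subspace of $\mathcal S$. Suppose that $\cK_i':=\cK_i\cap\cV\neq\{0\}$. Then there is an observable pair $(\Gamma_i',\Phi_i')$ of dimension $k_i-\dim\cK_i'$ with the following property: if the network with $(\cK_i',\Gamma_i',\Phi_i')$ in place of $(\cK_i,\Gamma_i,\Phi_i)$ is regular, then so is the given network.
\end{lemma}
\begin{proof}
Choose $\Pi_i$ so that its kernel contains a complement of $\cK_i'$ in $\cV$. Then $\Pi_i\cV=\cK_i'$. Write $\cK_i=\cK_i'\oplus\mathcal Y$ and $e_i=e_i'+\xi$ accordingly. Since $\Pi_iAe_i'\in\cK_i'$, the equation for $\xi$ is $\dot\xi=\Psi\xi+\text{input}$, where $\Psi\xi$ is the component of $\Pi_iA\xi$ in $\mathcal Y$. Define
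\[
\Gamma\xi=\big(A\xi\bmod(\cK_i+\cV),\ \xi\bmod\mathcal S\big).
\]
The two entries equal $Ae_i\bmod(\cK_i+\cV)$ and $(e_i-e_j)\bmod\mathcal S$. So $\Gamma\xi$ is a linear function of the residuals of node $i$.

The pair $(\Gamma,\Psi)$ is observable. To see this, let $\mathcal Y_0\subseteq\ker\Gamma$ be $\Psi$-invariant. For $\xi\in\mathcal Y_0$ we have $A\xi\in\cK_i+\cV$, hence $(I-\Pi_i)A\xi\in\cV$, hence $A\xi\in\Psi\xi+\cV$. Therefore $\cV+\mathcal Y_0$ is an $A$-invariant subspace of $\mathcal S$, and $\mathcal Y_0\subseteq\cV\cap\mathcal Y=\{0\}$.

Put $\Gamma_i'=\diag\{\Gamma_i,\Gamma\}$ and $\Phi_i'=\diag\{\Phi_i,\Psi\}$, acting on $(\zeta_i,\tilde\xi)$, and substitute $\xi=\beta\tilde\xi$ with $\beta\ne0$. In the given network, node $i$ can form $\Gamma\tilde\xi=\beta^{-1}\Gamma\xi$ and can apply any input to $\tilde\xi$. The map $\cV/\cK_i'\to\R^n/\cK_i$ is injective and $Ae_i'\in\cV$. So a fixed linear function of $Ae_i\bmod\cK_i$ equals $Ae_i'\bmod\cK_i'$ up to a term linear in $\beta\tilde\xi$. The differences of errors, and the equation for $e_i'$, also agree with those of the new network up to terms linear in $\beta\tilde\xi$.

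Thus every feedback $\theta$ of the new network yields, linearly in $\theta$, a feedback of the given one. In the new coordinates its closed loop matrix is polynomial in $(\theta,\beta)$, and at $\beta=0$ it is the closed loop matrix of the new network. Now apply Lemma \ref{ift}.
\end{proof}

We turn to the part of the argument that depends only on the graph. Given integers $0\le\delta_i<k_i$, let $\mathcal D$ be the affine space of $N\times N$ real polynomial matrices $D(s)$ with
\[
D_{ii}=\chi_i\in\PP_{k_i},\qquad D_{ij}=-\nu_{ij},\quad \deg\nu_{ij}\le\delta_i\quad(j\in\cN_i),
\]
and all other entries zero. Then $\det$ maps $\mathcal D$ into $\PP_K$.

\begin{lemma}\label{key}
Suppose that $\mathcal H$ is built from one node by attaching ears, and that the set $E$ of new nodes of each ear satisfies
\begin{equation}\label{cond}
\#\{i\in E: k_i\text{ is odd}\}\le 1+\sum_{i\in E}\delta_i .
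\end{equation}
Then $\det:\mathcal D\to\PP_K$ is regular at a matrix $D^*$ such that $\adj D^*(0)$ has no zero entry and $\nu^*_{ij}(0)\ne0$ for every edge $j\to i$.
\end{lemma}
\begin{proof}
We use induction on the number of ears. For a single node take $D^*=s^{K}$. Suppose that $D'$ has the stated properties for a graph of total order $K'\ge1$. Attach the ear $w_0\to\cdots\to w_{\ell+1}$, and let $K$ be the new total order. By regularity there is a smooth map $f\mapsto D_f$, defined near $s^{K'}$ in $\PP_{K'}$, with $\det D_f=f$ and $D_{s^{K'}}=D'$. Let $g_f(s)$ be the entry $(w_0,w_{\ell+1})$ of $\adj D_f(s)$, and put $g_0=g_{s^{K'}}(0)\neq0$.

Let $\mu=\sum_{l=1}^\ell\delta_{w_l}<K$. Put $\nu(s)=(s-1)\cdots(s-\mu)$ and factor it as $\nu=\nu_1\cdots\nu_\ell$ with $\nu_l\in\PP_{\delta_{w_l}}$. Consider $h=s^K-\gamma\nu$ as $\gamma\to+\infty$. Of its roots, $\mu$ tend to $1,\dots,\mu$. The others, divided by $\gamma^{1/(K-\mu)}$, tend to the $(K-\mu)$th roots of unity. We can therefore fix $\gamma$ so that the roots of $h$ are simple and nonzero, and at least $\mu+1$ of them are real. By \eqref{cond}, each new node of odd order can be given one real root. Distributing the remaining roots in real quadratic factors, with at most one linear factor left over for $f^0$, we obtain
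\[
h=f^0\chi_1^0\cdots\chi_\ell^0,\qquad f^0\in\PP_{K'},\quad \chi_l^0\in\PP_{k_{w_l}} .
\]
These factors are pairwise coprime, so multiplication has an invertible derivative at $\theta_0=(f^0,\chi^0_1,\dots,\chi^0_\ell)$.

For $\theta=(f,\chi_1,\dots,\chi_\ell)$ near $\theta_0$ and small $\beta\ne0$, define $D\in\mathcal D$ as follows. Its block on the old nodes is $D_{f^{[\beta]}}$. Row $w_l$, $1\le l\le\ell$, has $\chi_l^{[\beta]}$ on the diagonal and $-\nu_l^{[\beta]}$ in column $w_{l-1}$. The entry $(w_{\ell+1},w_\ell)$ is $-\rho$, where $\rho=-\gamma\beta^{K-\mu}/g_0$. The Schur complement $S(s)$ of the block on the new nodes is obtained from $D_{f^{[\beta]}}$ by subtracting
\begin{equation}\label{corr}
\rho\,\nu^{[\beta]}\Big/\prod_l\chi_l^{[\beta]}
\end{equation}
from the entry $(w_{\ell+1},w_0)$. Hence $\det D=f^{[\beta]}\prod_l\chi_l^{[\beta]}-\rho\,\nu^{[\beta]}g_{f^{[\beta]}}$, and
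\[
\Theta(\theta,\beta):=\beta^{-K}\det D(\beta s)=f(s)\prod_l\chi_l(s)+\gamma\,\nu(s)\,\frac{g_{f^{[\beta]}}(\beta s)}{g_0}.
\]
The right-hand side is smooth also at $\beta=0$, where it equals $f\prod_l\chi_l+\gamma\nu$. This map is regular at $\theta_0$. By Lemma \ref{ift}, for small $\beta\neq0$ the map $\Theta(\cdot,\beta)$ is regular at some $\theta(\beta)$ close to $\theta_0$. Since $\det D=\Theta^{[\beta]}$, the determinant is regular at the corresponding matrix $D^*$.

For small $\beta\neq0$, the entries of $D^*(0)$ on the old edges are nonzero by continuity. Those on the new edges and at the new diagonal positions are nonzero by construction. The value of \eqref{corr} at $s=0$ is $O(\beta^{K'})$, so $S(0)\to D'(0)$, and $\adj S(0)$ has no zero entry. For a singular matrix, this property means that the left and right kernels are lines spanned by vectors without zero entries. Now $S(0)$ is singular because $D^*(0)$ is. Its two kernel vectors extend uniquely to kernel vectors of $D^*(0)$. The extensions have no zero entries, since each new row and each new column of $D^*(0)$ has exactly two nonzero entries, which link consecutive nodes of the ear. Thus $\adj D^*(0)$ has no zero entry.
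\end{proof}

Combining these lemmas, we obtain a sufficient condition for free assignment.

\begin{theorem}\label{ears}
Let $(C,A)$ be observable and $k_i\ge n_i$. Put $\delta_i=k_i-2$ if $p_i\le n-2$, and $\delta_i=k_i-1$ otherwise. If $\mathcal H$ can be built from one node by attaching ears that satisfy \eqref{cond}, then the orders $k_i$ allow free assignment.
\end{theorem}
\begin{proof}
By Lemma \ref{grade} it suffices to show that the initial network with matrix $A_0$ is regular. In doing so we may shrink the $\cK_i$ by Lemma \ref{hide}. Let $D^*$ be as in Lemma \ref{key}.

\smallskip
\emph{Case 1: the network is anchored, or $\ker C_i\ne\ker C$ for all $i$.}
Every $\cK_i$ contains a nonzero vector of $\ker A_0$, either because $A_0=0$ or by \eqref{split}. Apply Lemma \ref{hide} at each node, with $j=i$ and $\mathcal S=\cK_i$. The resulting subspaces are nonzero and $A_0$-invariant. Their intersection, including $\cK_0$ in the anchored case, is $\{0\}$. In the unanchored case this follows from the observability of $(C,A_0)$.

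Suppose that $\dim\cK_i\ge2$ and $\cK_i\not\subseteq\cK_j$ for some $j\in\cN_i$. Since $A_0$ is nilpotent, $\cK_i+\cK_j$ has an invariant subspace $\mathcal S$ of codimension one that contains $\cK_j$. Lemma \ref{hide} then lowers $\dim\cK_i$ by one and preserves invariance. Repeat this as long as possible. In the end, any $\cK_i$ of dimension at least two is contained in the subspaces of all its neighbours. By strong connectivity it would then be contained in all the subspaces, which is impossible.

Hence $\cK_i=\spn\{v_i\}$ with $A_0v_i=0$. Choose the $v_i$ so that parallel ones are equal, and write $e_i=a_iv_i$. Then $\dot a_i$ is a free input, and node $i$ can form $a_j-a_i$ for each neighbour $j$. Moreover, some node $r$ can form $a_r$: it is either anchored, or has a neighbour $j$ with $v_j\ne v_r$. So we may count $0$ among the neighbours of $r$, with $a_0=0$.

First let $D\in\mathcal D$ be such that all rows of $D(0)$ other than row $r$ have sum zero. Let the constant $\nu_{r0}$ be the sum of row $r$ of $D(0)$. For every $i$ we can then write
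\[
\chi_i-\sum_j\nu_{ij}=s\,d_i,\qquad \nu_{ij}=\kappa_{ij}d_i+\phi_{ij},
\]
with $d_i\in\PP_{k_i-1}$, $\kappa_{ij}\in\R$ and $\deg\phi_{ij}<k_i-1$. Let $\omega_i$ be a fixed nonzero linear function of $\zeta_i$ that can be formed from $\Gamma_i\zeta_i$. If $k_i=1$, put $\omega_i=0$. By Lemma \ref{hey}, node $i$ can implement
\[
d_i(s)\,\omega_i=\sum_j\phi_{ij}(s)(a_j-a_i),\qquad \dot a_i=\omega_i+\sum_j\kappa_{ij}(a_j-a_i).
\]
Together these give $s\,d_i\,a_i=\sum_j\nu_{ij}(a_j-a_i)$. By \eqref{inter} the closed loop has characteristic polynomial $\det D$. The feedback depends smoothly on $D$.

Now let $D\in\mathcal D$ be any matrix near $D^*$. Let $\Delta$ be the diagonal matrix formed from column $r$ of $\adj D(0)$. It is invertible by Lemma \ref{key}. The matrix $\Delta^{-1}D\Delta$ lies in $\mathcal D$ and has determinant $\det D$. It satisfies the row sum condition, because $D(0)\adj D(0)=\det D(0)\,I$. Thus near $D^*$ the map $\det$ factors smoothly through the feedbacks, and the network is regular.

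\smallskip
\emph{Case 2: the network is not anchored, and $\ker C_r=\ker C$ for some $r$.}
Number the nodes as in Lemma \ref{graph}(ii), with $r=1$. Since $\ker C\neq\{0\}$, the largest $m$ with $\cX_m\ne\{0\}$ is at least one. Choose $0\ne v_m\in\cX_m$, put $v_{l-1}=A_0v_l$ for $1\le l\le m$, and define
\[
\cV=\spn\{v_0,\dots,v_m\},\qquad \cV'=\spn\{v_1,\dots,v_m\}\subseteq\ker C .
\]
Then $\cV$ is the largest $A_0$-invariant subspace of $\mathcal S=\ker C+\spn\{v_0\}$. Indeed, let $x=\sum_lx_l$, with $x_l\in\cX_l$, lie in an invariant subspace of $\mathcal S$. The component of $A_0^lx$ in $\cX_0$ is $A_0^lx_l$. It must be a multiple of $v_0$, so $x_l$ is a multiple of $v_l$.

Apply Lemma \ref{hide} at node $1$, with $j=1$ and this $\mathcal S$. Then apply it at $i=2,\dots,N$ in turn, with $j=\pi(i)$ and $\mathcal S=\cV$. Afterwards $\cK_1=\cV'$, and each $\cK_i$ is $\cV'$ or $\cV$. If $\cK_i=\cV$, then $n-p_i\ge2$ and so $\delta_i=k_i-2$.

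Write $e_i=b_iv_0+a_iv_1+\sum_{l\ge2}e_{il}v_l$ and $\xi_i=(a_i,e_{i2},\dots,e_{im},\zeta_i)$, where $b_i=0$ if $\cK_i=\cV'$. At the nodes with $\cK_i=\cV'$ choose $\Pi_iv_0=0$. At every node, the open loop dynamics of $\xi_i$ then consists of a chain of integrators and the equation for $\zeta_i$. It is observable from $(a_i,\Gamma_i\zeta_i)$. If $\cK_i=\cV$, there is the additional equation $\dot b_i=a_i+\text{input}$. Feedback from $a_{\pi(i)}-a_i$ turns it into $\dot b_i=a_{\pi(i)}+\text{input}$.

For $\beta\ne0$ substitute $\xi_i=\beta^{-i}\tilde\xi_i$ and $b_i=\beta^{-\pi(i)}\tilde b_i$. Apart from a scaling of the inputs, this leaves the equations unchanged. Each node can form $\Gamma_i\tilde\zeta_i$. A node with $\cK_i=\cV'$ obtains $\tilde a_i$ from $A_0e_i\bmod\cV'$, and hence obtains $\tilde a_j$ for all its neighbours. A node with $\cK_i=\cV$ can form
\begin{align*}
\beta^{i}(a_i-a_{\pi(i)})&=\tilde a_i+O(\beta),\\
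\beta^{\pi(i)}(b_i-b_{\pi(i)})&=\tilde b_i+O(\beta),\\
\beta^{j}(a_j-a_i)&=\tilde a_j+O(\beta)\qquad(j\in\cN_i,\ j\ne\pi(i)).
\end{align*}
The second line holds because $b_{\pi(i)}=0$ or $\pi(\pi(i))<\pi(i)$, and the third because $j>i$. Each term $O(\beta)$ is zero or a positive power of $\beta$ times a scaled state variable, up to sign.

We describe a feedback for the limit $\beta=0$, omitting the tildes. Let $D\in\mathcal D$ be near $D^*$. A node with $\cK_i=\cV'$ implements $\chi_ia_i=\sum_j\nu_{ij}a_j$ directly, by Lemma \ref{hey}. At a node with $\cK_i=\cV$, put $\nu=\nu_{i\pi(i)}$. Since $\nu(0)\neq0$ and $\deg\nu\le k_i-2$, we can write
\[
\chi_i=s\,d+\kappa\nu,\qquad \nu_{ij}=s\,\phi_j+\kappa_j\nu\quad(j\ne\pi(i)),
\]
with $d\in\PP_{k_i-1}$, $\kappa,\kappa_j\in\R$ and $\deg\phi_j<k_i-1$, all depending smoothly on $D$. Here $\xi_i$ has dimension $k_i-1$, so the node can implement
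\[
d(s)\,a_i=\nu(s)\,b_i+\sum_{j\ne\pi(i)}\phi_j(s)a_j,\qquad
\dot b_i=a_{\pi(i)}-\kappa a_i+\sum_{j\ne\pi(i)}\kappa_ja_j .
\]
Together these give $s\,d\,a_i=-\kappa\nu a_i+\sum_{j\in\cN_i}\nu_{ij}a_j$. By \eqref{inter} the closed loop has characteristic polynomial $\det D$.

For $\beta\ne0$, use the same gains with the approximate signals above. This is a feedback of the network that depends smoothly on $D$. Its characteristic polynomial is smooth in $(D,\beta)$ near $(D^*,0)$ and equals $\det D$ at $\beta=0$. By Lemma \ref{ift} the network is regular.
\end{proof}

We can now prove the main result.

\begin{proof}[Proof of Theorem \ref{main}]
(a) Take any ear decomposition of $\mathcal H$. A node of odd order has $k_i\ge3$ and hence $\delta_i\ge1$. So \eqref{cond} holds, and Theorem \ref{ears} applies.

(b) Start the ear decomposition at a node with $n_i=1$. If an ear has $q_E$ new nodes with $n_i=1$, give order two to $\lfloor q_E/2\rfloor$ of them. These nodes have even order and $\delta_i=1$. At all other nodes put $k_i=n_i$. The ear is left with $\lceil q_E/2\rceil\le1+\lfloor q_E/2\rfloor$ nodes of order one, and every other node of odd order has $\delta_i\ge1$. Hence \eqref{cond} holds. The number of added states is $\sum_E\lfloor q_E/2\rfloor\le\lfloor(q-1)/2\rfloor$.

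If $\mathcal G$ is undirected, let $\mathcal H$ be a spanning tree with its edges taken in both directions. Every ear then has one new node, so \eqref{cond} holds with $k_i=n_i$.

(c) Consider any distributed observer of order $K$. All its local orders satisfy $k_i\ge1$. An off-diagonal block $F_{ij}$ vanishes unless $j\to i$ is an edge of the cycle, so $\operatorname{tr}F^l=\sum_i\operatorname{tr}F_{ii}^l$ for $1\le l<N$. By Newton's identities, $\chi=\det(sI-F)$ and $\chi_0=\prod_i\det(sI-F_{ii})$ differ by a polynomial of degree at most $K-N$. Their derivatives of order $K-N+1$ therefore coincide. Counted with multiplicity, $\chi_0$ has at most $2\sum_i\lfloor k_i/2\rfloor\le2(K-N)$ nonreal roots. By Rolle's theorem, the same bound holds for its derivatives.

Now suppose that $\chi=(s+\tfrac12)^K+4^{1-N}(s+\tfrac12)^{K-N+1}$. The roots of this polynomial lie in the disc $|s+\tfrac12|\le\tfrac14$. Its derivative of order $K-N+1$ is $c_1(s+\tfrac12)^{N-1}+c_2$ with $c_1,c_2>0$, which has $2\lfloor(N-1)/2\rfloor$ nonreal roots. Hence $K-N\ge\lfloor(N-1)/2\rfloor$.

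(d) We use a reduced order version of the triangular designs in \cite{MS,Nozal}. Here $\cN_i$ refers to $\mathcal G$. Start with $\cW_i$ equal to the row space of $C_i$. We enlarge these spaces by one row vector for each root $\lambda$ of $\chi$.

Put $\overline{\cW}_i=\cW_i+\sum_{j\in\cN_i}\cW_j$. Unless all $\cW_i$ have dimension $n$, there are a node $i$ and a row $w\notin\cW_i$ with $w(A-\lambda I)\in\overline{\cW}_i$. Suppose not. The preimage of $\overline{\cW}_i$ under $w\mapsto w(A-\lambda I)$ has dimension at least $\dim\overline{\cW}_i$ and lies in $\cW_i$. So this preimage, $\cW_i$ and $\overline{\cW}_i$ all coincide. By strong connectivity the $\cW_i$ are then one and the same $A$-invariant space. It contains the rows of $C$, and so has dimension $n$.

Write $w(A-\lambda I)=w_i+\sum_{j\in\cN_i}w_j$, with $w_i$ and the $w_j$ in the current spaces of the respective nodes. Add $w$ to $\cW_i$, and give node $i$ the scalar state
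\[
\dot z_w=\lambda z_w+w(A-\lambda I)\hat x_i+\sum_{j\in\cN_i}w_j(\hat x_j-\hat x_i).
\]
After $K_0$ steps all spaces have dimension $n$. Let $Z_i$ consist of the rows added at node $i$. Define $P_i$ by $C_iP_i=0$ and $Z_iP_i=I$, and choose $Q_i$ with $Q_iC_i=I-P_iZ_i$. Then \eqref{design} holds, and
\[
\dot\varepsilon_w=\lambda\varepsilon_w+w_iP_i\varepsilon_i+\sum_{j\in\cN_i}w_jP_j\varepsilon_j .
\]
Each of $w_i$ and the $w_j$ is a combination of measured rows and rows added before $w$ at the respective node. So, apart from $\lambda\varepsilon_w$, only earlier coordinates occur on the right. Thus $F$ is triangular in the order of construction, with the roots of $\chi$ on its diagonal.
\end{proof}

\begin{remark}\rm
Theorem \ref{main} is a statement about the matrices in \eqref{design} and \eqref{err}. It therefore holds for the discrete-time plant $x(t+1)=Ax(t)$, with $z_i(t+1)$ in place of $\dot z_i$ and one exchange of estimates per time step. The polynomial used in (c) is also Schur stable. Taking $\chi=s^{K_0}$ in (d) gives a deadbeat distributed observer of order $Nn-\sum_ip_i$.
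\end{remark}

\begin{remark}\rm
Part (a) extends to arbitrary graphs. Let $k_i\ge\max\{n-p_i,2\}$, and suppose that the plant is observable from the joint outputs of each strongly connected component without incoming edges. Then $\chi$ is assignable if and only if $\chi=\prod_S\chi_S$, where $S$ runs over the strongly connected components and $\chi_S$ is real and monic of degree $\sum_{i\in S}k_i$.

Necessity holds because $F$ is block triangular. For sufficiency we assign the diagonal blocks separately. For a component without incoming edges this is part (a). In the diagonal block of any other component, an incoming edge acts as an anchor, and the anchored case of our proof does not use observability.
\end{remark}

\begin{remark}\label{edge}\rm
In \cite{HTWS} the gains have the form $M_{ij}=a_{ij}M_i$, with given edge weights $a_{ij}$. Under this restriction even part (d) fails. Take $n=1$, $A=0$, $C_1=1$ and $C_2=C_3=0$, on the undirected path with nodes $1,2,3$ and unit weights. At minimal order the errors satisfy $\dot e_2=\mu_2(e_3-2e_2)$ and $\dot e_3=\mu_3(e_2-e_3)$ for some real $\mu_2,\mu_3$. The characteristic polynomial has discriminant $4\mu_2^2+\mu_3^2$, so $(s+1)^2$ cannot be assigned.
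\end{remark}

\section{Conclusions}

We have extended Luenberger's reduced order pole assignment theorem to strongly connected networks. If every node has at least two unmeasured directions, then the spectrum of the error dynamics can be chosen freely at order $Nn-\sum_ip_i$. This is the least possible order for observers of the form \eqref{obs}. If $q\ge1$ nodes have only one unmeasured direction, then the worst case requires exactly $\lfloor(q-1)/2\rfloor$ additional states.

Two questions remain. For a given directed graph with $q\ge3$, Theorem \ref{ears} bounds the number of additional states, but we have not determined this number for every graph. Also, our construction uses several small scaling parameters, and it gives no bound on the size of the resulting gains.

\end{document}
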